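\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\DeclareMathOperator{\disc}{disc}

\begin{document}
\title{On the multiplicity of squarefree discriminants of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cohen--Lenstra heuristics imply that a squarefree integer can be the discriminant of arbitrarily many number fields. We prove this unconditionally. For infinitely many squarefree $D$ of either sign, we find $\gg \log\log|D|/\log\log\log|D|$ fields of discriminant $D$, of pairwise different degrees. They arise by specializing several covers of the line, all with the same branch points, at one common value. We also construct arbitrarily many $A_n$-fields of one degree $n$ whose common discriminant is the square of a squarefree integer.
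\end{abstract}
\maketitle

\section{Introduction}
\subsection{Number fields with a common discriminant}
For $D\in\zz$, let $\mathcal M(D)$ be the number of isomorphism classes of number fields of discriminant $D$. It is finite by the theorems of Hermite and Minkowski. In each fixed degree, the number of such fields is expected to be $O(|D|^\epsilon)$ for every $\epsilon>0$, see Duke (\cite{Duke}). This paper is about lower bounds.

It is classical that $\mathcal M$ is unbounded. For instance, if $p_1,\dots,p_r$ are distinct primes $\equiv 1$ mod $3$, then $2^{r-1}$ cyclic cubic fields have discriminant $(p_1\cdots p_r)^2$. Similar formulas for dihedral fields are given in \cite{Mayer}. In these examples one chooses a character independently at each of many ramified primes, and each of these primes divides $D$ more than once.

For squarefree $D$ there are no such choices. A field of degree $n$ and squarefree discriminant $D$ has Galois group $S_n$, and its Galois closure is an $A_n$-extension of $\qq(\sqrt D)$ unramified at all finite primes. Unramified extensions of this kind were constructed for every $n$ by Uchida (\cite{Uchida}) and Yamamoto (\cite{Yamamoto}), and every degree contains many fields of squarefree discriminant (\cite{Kedlaya}, \cite{BSW}). These results do not address how often the same discriminant occurs.

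In small degree, that is a question about class groups. By Hasse (\cite{Hasse}), a fundamental discriminant $D$ belongs to exactly $(3^{r}-1)/2$ cubic fields, where $r$ is the $3$-rank of the class group of $\qq(\sqrt D)$. Quartic fields are related in the same way to $2$-ranks of class groups of cubic fields (\cite{Heilbronn}). The heuristics of Cohen and Lenstra (\cite{CL}) predict that $r$ is unbounded, and so they imply the following.

\begin{conjecture}\label{conj}
The function $\mathcal M$ is unbounded on the set of squarefree integers.
\end{conjecture}

The known constructions of quadratic fields of large $3$-rank, such as those of Craig (\cite{Craig}) and Kulkarni--Levin (\cite{KL}), reach only fixed values of $r$. To our knowledge, no lower bound tending to infinity has been proved for $\mathcal M$ along any sequence of squarefree integers.

\subsection{Outline of the paper}
We prove Conjecture \ref{conj} by showing that the sets of discriminants in suitable degrees $n_1,\dots,n_k$ have infinitely many squarefree elements in common (Theorem \ref{thm:main} and Corollary \ref{cor}). Section \ref{sec:prelim} collects the facts about trinomials that we need, and Section \ref{sec:proof} contains the proof. A lower bound in terms of $D$ follows in Section \ref{sec:strong}. In Section \ref{sec:equal} we obtain fields of equal degree with alternating or symmetric Galois group, at the price of repeated prime factors in the discriminant.

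\section{Main result}
\begin{defi}
A tuple $(m_1,\dots,m_k)$ of odd integers $\ge3$ is \emph{admissible} if the $2k$ odd numbers $m_i$ and $(m_i^2+1)/2$ are pairwise coprime.
\end{defi}

For example, $(3,11,19)$ is admissible. There are admissible tuples of every length, since one can always append
$m=1+2\prod_i m_i(m_i^2+1)/2$. Indeed, both $m$ and $(m^2+1)/2$ are congruent to $1$ modulo each odd prime used before.

\begin{theorem}\label{thm:main}
Let $(m_1,\dots,m_k)$ be admissible, put $n_i=m_i^2+1$, and let $N$ be the least common multiple of the numbers $n_i(n_i-1)$. Then there are infinitely many squarefree integers $D$ of each sign such that, for every $i$, some number field of degree $n_i$ has discriminant $D$.

For each sign and large $B$, the number of these $D$ with $|D|\le B$ is $\gg B^{1/(2N)}/(\log B)^2$. The implied constant depends on the tuple.
\end{theorem}

\begin{corollary}\label{cor}
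Conjecture \ref{conj} holds, for positive and for negative discriminants. Moreover, for $D$ as in Theorem \ref{thm:main}, the Galois closures of the $k$ fields generate an extension of $\qq(\sqrt D)$ with group $A_{n_1}\times\dots\times A_{n_k}$ which is unramified at all finite primes.
\end{corollary}

Both statements are proved in Section \ref{sec:proof}.

\begin{remark}
\begin{itemize}
\item[a)] The tuple $(3,11,19)$ yields infinitely many squarefree integers which are field discriminants in each of the degrees $2$, $10$, $122$ and $362$.
\item[b)] The degrees in Theorem \ref{thm:main} are distinct and grow with $k$. We do not prove that the multiplicity is unbounded in any fixed degree. In particular we obtain nothing new about $3$-ranks of quadratic fields.
\end{itemize}
\end{remark}

\section{Preliminaries on trinomials and their specializations}\label{sec:prelim}
For $n\ge3$ put
\[
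F_{n,s}(X)=X^n-X^{n-1}+s,\qquad c_n=\frac{(n-1)^{n-1}}{n^n}.
\]
The derivative $X^{n-2}(nX-(n-1))$ vanishes at $0$ and $(n-1)/n$, where $F_{n,s}$ takes the values $s$ and $s-c_n$. Hence
\begin{equation}\label{eq:disc}
\disc F_{n,s}=(-1)^{n(n-1)/2}\,n^n s^{n-2}(s-c_n).
\end{equation}
In the coordinate $t=s/c_n$, the covers defined by these polynomials therefore have branch points $0,1,\infty$ for every $n$.

For $s\in\qq\setminus\{0,c_n\}$, let $K_{n,s}=\qq[X]/(F_{n,s})$. The discriminant of such an \'etale algebra is the product of the discriminants of its field factors. It differs from $\disc F_{n,s}$ by a non-zero rational square. We write $v_p$ for the $p$-adic valuation and $\qq_p^{nr}$ for the maximal unramified extension of $\qq_p$.

The following local facts are standard. Part c) is the basis of \cite{Uchida} and \cite{Yamamoto}. Parts a) and b) are instances of the familiar device of removing ramification by specializing at perfect powers.

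\begin{lemma}\label{lem:local}
Let $s\in\qq\setminus\{0,c_n\}$ and let $p$ be a prime.
\begin{itemize}
\item[a)] If $p\nmid n-1$ and $v_p(s)$ is a positive multiple of $n-1$, then $p$ is unramified in $K_{n,s}$.
\item[b)] If $p\nmid n$ and $v_p(s)$ is a negative multiple of $n$, then $p$ is unramified in $K_{n,s}$.
\item[c)] If $p\nmid n(n-1)$ and $v_p(s)=0$, then $v_p(\disc K_{n,s})\le1$.
\end{itemize}
\end{lemma}
\begin{proof}
a) Write $s=p^{j(n-1)}u$ with $j\ge1$ and $u\in\zz_p^\times$. Since $F_{n,s}\equiv X^{n-1}(X-1)$ mod $p$, there is a root in $1+p\zz_p$. Furthermore
\[
p^{-j(n-1)}F_{n,s}(p^jY)=p^jY^n-Y^{n-1}+u\equiv u-Y^{n-1}\pmod p .
\]
The reduction has $n-1$ simple roots in $\overline{\ff}_p$. By Hensel's lemma they give $n-1$ roots of $F_{n,s}$ of valuation $j$ in $\qq_p^{nr}$. So $F_{n,s}$ splits over $\qq_p^{nr}$.

b) Write $s=p^{-jn}u$ with $j\ge1$ and $u\in\zz_p^\times$. Then $p^{jn}F_{n,s}(p^{-j}Y)=Y^n-p^jY^{n-1}+u$ is separable modulo $p$.

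c) Here $p$ is odd and $0$ is not a root modulo $p$. The only possible multiple root modulo $p$ is $(n-1)/n$. It is a simple root of the derivative, so its multiplicity is at most $2$. Inertia at $p$ thus fixes at least $n-2$ roots. It acts trivially or through a transposition, and in the second case the ramification is tame with discriminant exponent $1$.
\end{proof}

We also need an explicit irreducibility criterion. Specializing at a power of a single prime, and comparing that prime with the archimedean place, is an idea going back to Sprind\v zuk (\cite{Sprindzuk}). The height of a rational number is the larger of the absolute values of its numerator and denominator.

\begin{lemma}\label{lem:irred}
Let $r\in\qq^\times$ have height at most $H$, let $N$ be a positive multiple of $n(n-1)$, and let $q>2^nH^2$ be a prime. Then $F_{n,s}$ is irreducible over $\qq$ for $s=rq^N$.
\end{lemma}
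\begin{proof}
Since $q>H$, we have $v_q(r)=0$ and $\rho:=|s|^{1/n}\ge q\ge2$. Every complex root $\theta$ satisfies $|\theta|^{n-1}|\theta-1|=\rho^n$, which forces $\rho/2\le|\theta|\le2\rho$. Suppose that $G\in\qq[X]$ is a monic factor of degree $d$ with $0<d<n$, and put $g=|G(0)|$. Then
\begin{equation}\label{eq:arch}
2^{-n}H^{-1}\le g\,q^{-Nd/n}\le 2^nH .
\end{equation}

At $q$, one root has valuation $0$ and the others have valuation $N/(n-1)$. So $v_q(g)=Nd'/(n-1)$ with $d'\in\{d-1,d\}$. At a prime $p\ne q$, the valuations of the roots add up to $v_p(r)$. They are all non-negative if $v_p(r)\ge0$, and all negative otherwise. Hence $v_p(g)$ lies between $0$ and $v_p(r)$, and
\[
H^{-1}\le g\,q^{-Nd'/(n-1)}\le H .
\]
Together with \eqref{eq:arch}, this gives $q^{e}\le2^nH^2$ for the integer $e=N\,|d/n-d'/(n-1)|$. But $e\ne0$, because $n\nmid d(n-1)$. This contradicts the choice of $q$.
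\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We specialize all $k$ covers at the same $t\in\qq\setminus\{0,1\}$. Write
\[
s_i=c_{n_i}t,\qquad K_i=K_{n_i,s_i}.
\]
The aim is to make every $\disc K_i$ squarefree. The difficulty lies at the primes dividing $N$. For such a prime, Lemma \ref{lem:local} asks for $t$ to be close to $0$ if the prime divides some $n_i$, and close to $\infty$ if it divides some $n_i-1$. In addition, each of the $k$ covers imposes its own congruence on the valuation of $t$. Admissibility makes these demands compatible.

\medskip
\noindent\emph{First step: A common square class}\\
We have $n_i\equiv2$ mod $4$ and $n_i-1=m_i^2$. So \eqref{eq:disc} becomes
\[
\disc F_{n_i,s_i}=(n_i-1)^{n_i-1}s_i^{\,n_i-2}(1-t)=\bigl(m_i^{\,n_i-1}s_i^{(n_i-2)/2}\bigr)^2(1-t).
\]
Let $D$ be the squarefree integer in $(1-t)\qq^{\times2}$. If $\disc K_i$ is squarefree, then it equals $D$.

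\medskip
\noindent\emph{Second step: The primes dividing $N$}\\
For each prime $p\mid N$ we find an integer $w_p$ such that $v_p(t)=w_p$ makes $p$ unramified in all the $K_i$. Note that $|v_p(c_{n_i})|\le n_i(n_i-1)\le N$.

Suppose that $p$ divides some $n_j$. Then $p$ divides none of the numbers $n_i-1=m_i^2$, and $v_p(c_{n_i})\le0$ for all $i$. The $n_i-1$ are pairwise coprime and their product divides $N$. Hence there is $w_p$ with $N<w_p\le2N$ and
\[
w_p+v_p(c_{n_i})\equiv0\pmod{n_i-1}\qquad(i=1,\dots,k).
\]
The left side is positive, so Lemma \ref{lem:local}a) applies to every $K_i$.

Otherwise $p$ divides some $m_j$ and none of the $n_i$. Then $v_p(c_{n_i})=2(n_i-1)v_p(m_i)$ is even and non-negative for all $i$. The numbers $n_i/2$ are odd and pairwise coprime, and twice their product divides $N$. Hence there is an even $w_p$ with $-2N\le w_p<-N$ and
\[
w_p+v_p(c_{n_i})\equiv0\pmod{n_i/2}\qquad(i=1,\dots,k).
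\]
The left side is even and negative, so it is a negative multiple of $n_i$. Now Lemma \ref{lem:local}b) applies to every $K_i$.

Put $t_0=\prod_{p\mid N}p^{w_p}$. In both cases $|w_p+v_p(c_{n_i})|\le 2N$. Thus $t_0$ and all the numbers $c_{n_i}t_0$ have height at most $N^{2N}$.

\medskip
\noindent\emph{Third step: The remaining primes and irreducibility}\\
Choose $\varepsilon\in\{\pm1\}$ and any prime $q>N^{5N}$, and set
\[
t=\varepsilon\, t_0\,q^N .
\]
The primes dividing $N$ are unramified in each $K_i$ by the second step. The prime $q$ is unramified by Lemma \ref{lem:local}a), since $v_q(s_i)=N$. All other primes fall under Lemma \ref{lem:local}c). So $\disc K_i$ is squarefree, and equal to $D$ by the first step.

Since $q>2^{n_i}N^{4N}$, Lemma \ref{lem:irred} shows that $K_i$ is a field of degree $n_i$. As $|t|>1$, the sign of $D$ is $-\varepsilon$. Writing $t=a/b$ in lowest terms, we see that $D$ divides $b(b-a)$, whence
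\begin{equation}\label{eq:size}
|D|\le2N^{4N}q^N .
\end{equation}

\medskip
\noindent\emph{Last step: Counting the discriminants}\\
Fix $\varepsilon$ and let $q$ run over the primes in $(Q/2,Q]$, with $Q$ large. Implied constants may depend on the tuple. Fix one resulting value $D$. We bound the number of integers $1\le x\le Q$ for which $D(1-\varepsilon t_0x^N)$ is a rational square.

For a prime $\ell\nmid ND$, the polynomial $D(1-\varepsilon t_0x^N)$ is separable of degree $N$ modulo $\ell$. By Weil's bound, the sum of its Legendre symbols over $\ff_\ell$ has absolute value at most $(N-1)\sqrt\ell$. If $\ell$ is large in terms of $N$, the integers $x$ in question therefore avoid at least $\ell/3$ residue classes modulo $\ell$.

By \eqref{eq:size}, only $O(\log Q)$ primes divide $ND$. So this applies to $\gg\sqrt Q/\log Q$ primes $\ell\le\sqrt Q$, uniformly in $D$. The large sieve (\cite[Chapter 7]{IK}) says that a set of integers in $[1,Q]$ avoiding $\omega(\ell)$ classes modulo each prime $\ell\le\sqrt Q$ has size $\ll Q/\sum_\ell\omega(\ell)/\ell$. Hence each $D$ arises from $O(\sqrt Q\log Q)$ primes $q$.

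There are $\gg Q/\log Q$ primes $q$. We thus obtain $\gg\sqrt Q/(\log Q)^2$ distinct values $D$, all of size $O(Q^N)$. This proves Theorem \ref{thm:main}.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
The $n_i$ are distinct, so $\mathcal M(D)\ge k$, and $k$ is arbitrary. Let $L_i$ be the Galois closure of the field of degree $n_i$. Since $D$ is squarefree, each non-trivial inertia group of $L_i/\qq$ at a finite prime is generated by a transposition. These groups generate the Galois group by Minkowski's theorem. A transitive group generated by transpositions is the full symmetric group. So $L_i/\qq(\sqrt D)$ has group $A_{n_i}$ and is unramified at all finite primes. The $A_{n_i}$ are pairwise non-isomorphic simple groups, so the compositum has their direct product as its group over $\qq(\sqrt D)$.
\end{proof}

\section{A strengthening of Theorem \ref{thm:main}}\label{sec:strong}
All choices in the first three steps above are explicit. A lower bound for $\mathcal M(D)$ therefore only requires admissible tuples with small entries.

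\begin{theorem}\label{thm:quant}
There is an absolute constant $c>0$ such that
\[
\mathcal M(D)\ge c\,\frac{\log\log|D|}{\log\log\log|D|}
\]
for infinitely many squarefree integers $D$ of each sign.
\end{theorem}
\begin{proof}
Let $k$ be large and put $z=k^2$. Modulo an odd prime $p$, the polynomial $m(m^2+1)$ has at most $\min(3,p-1)$ roots. By the fundamental lemma of Brun's sieve (\cite[Chapter 2]{HR}), there is an absolute constant $C\ge1$ with the following property. For $L=z^C$, there are $\gg L/(\log z)^3$ odd integers $m\in[3,L]$ such that the odd number $m(m^2+1)/2$ has no prime factor $\le z$.

For each such $m$, the number $m(m^2+1)/2\le L^3$ has at most $3C$ prime factors. Each of them divides $m'(m'^2+1)$ for at most $3(L/z+1)\le6L/z$ positive integers $m'\le L$. Choosing one entry of an admissible tuple thus excludes at most $18CL/z$ candidates. A greedy choice gives $\gg z/(\log z)^3$ entries, and we keep $k$ of them. For this tuple, $\log N\ll k\log k$.

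In the third step of Section \ref{sec:proof}, take $q\le2N^{5N}$ by Bertrand's postulate. By \eqref{eq:size} we obtain a squarefree $D$ of either sign with
\[
\mathcal M(D)\ge k,\qquad \log\log|D|\ll\log N\ll k\log k .
\]
Since $\mathcal M$ takes finite values, $|D|\to\infty$ as $k\to\infty$. The assertion follows.
\end{proof}

\section{On fields of equal degree}\label{sec:equal}
The second step of Section \ref{sec:proof} used that the degrees $n_i$ are almost coprime, because each cover is totally ramified over $\infty$. With a $3$-cycle in place of the transposition, there are covers without a totally ramified fiber, and the degrees can be made equal. The discriminant of an $A_n$-field is a square, so the exponents in the following theorem are the smallest possible.

\begin{theorem}\label{thm:an}
For every $k\ge2$ there are infinitely many $n$ with the following property. For infinitely many squarefree $d$, there are $k$ pairwise non-isomorphic fields of degree $n$ with Galois group $A_n$ and discriminant $d^2$.
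\end{theorem}

If a fixed set of primes is allowed to ramify totally, then every prime degree $n\ge5$ can be treated.

\begin{theorem}\label{thm:prime}
Let $n\ge5$ be prime. Then infinitely many integers are the discriminant of at least $(n-1)/2$ pairwise non-isomorphic fields of degree $n$ with Galois group $S_n$.
\end{theorem}

Let $e\in\{2,3\}$. We say that $f\in\qq(X)$, of degree $n\ge5$, has \emph{type $e$} if:
\begin{itemize}
\item[i)] $f$ is unramified outside $\{0,1,\infty\}$, and all points over $0$ and $\infty$ are rational;
\item[ii)] there are exactly two points over $0$, and their ramification indices are coprime;
\item[iii)] exactly one point over $1$ is ramified, and its index is $e$.
\end{itemize}
Let $P$ be a point over $0$ (resp.\ $\infty$), with ramification index $e_P$ and a local parameter $z$ defined over $\qq$. Let $\gamma_Pz^{e_P}$ be the leading term of $f$ (resp.\ $1/f$) at $P$. For $t\in\qq\setminus\{0,1\}$, let $K_{f,t}$ be the \'etale algebra of the fiber $f^{-1}(t)$.

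Part b) of the next lemma is a special case of Beckmann's description of inertia in specializations (\cite{Beckmann}). We use it together with $p$-adic conditions on $t$ at the finitely many remaining primes, as is done for a single cover in \cite{Koenig}.

\begin{lemma}\label{lem:fibers}
Let $f$ have type $e$.
\begin{itemize}
\item[a)] If $p$ divides no ramification index over $0$ and $v_p(t)$ is sufficiently large, then
\[
K_{f,t}\otimes\qq_p\cong\prod_{f(P)=0}\qq_p[Z]/(Z^{e_P}-t/\gamma_P).
\]
In particular, $p$ is unramified if also $v_p(t)\equiv v_p(\gamma_P)$ mod $e_P$ for all these $P$. The same holds over $\infty$, with $1/t$ in place of $t$.
\item[b)] For all $p$ outside a finite set depending on $f$, the $\gamma_P$ are $p$-adic units and a) holds whenever $v_p(t)>0$. For such $p$ and $v_p(t)=0$, the exponent of $p$ in $\disc K_{f,t}$ is $0$ if $e\mid v_p(t-1)$, and $e-1$ otherwise.
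\end{itemize}
\end{lemma}
\begin{proof}
Near $P$ write $f=\gamma_Pz^{e_P}u(z)$ with $u(0)=1$. Then $Z=z\,u(z)^{1/e_P}$ is an analytic coordinate over $\qq_p$ on a small disc, and $f=\gamma_PZ^{e_P}$ there. For $p$-adically small $t$, these disjoint discs contain $\sum e_P=n$ points of the fiber, hence all of them. This proves a).

For almost all $p$, the reduction of $f$ has the same degree and ramification as $f$, each $\gamma_P$ is a unit, and $Z\in z+z^2\zz_p[[z]]$. The discs may then be taken to be full residue discs. The same applies to $f-1$ at the ramified point over $1$, which is rational because it is unique. If $v_p(t-1)>0$, that point contributes a factor $\qq_p[Z]/(Z^e-(t-1)/\gamma)$ with $\gamma$ a unit. For $p\ne e$ this factor is unramified if $e\mid v_p(t-1)$, and totally and tamely ramified otherwise. Points of the fiber which reduce to unramified points are defined over $\qq_p^{nr}$ by Hensel's lemma. This proves b).
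\end{proof}

\begin{lemma}\label{lem:global}
Let $f_1,\dots,f_k$ have the same degree $n$ and type $e$, and pairwise different pairs of ramification indices over $0$. Assume either that $e=3$ and $n$ is even, or that $e=2$ and $n$ is odd. Let $\Sigma$ be a finite set of primes containing the exceptional sets of Lemma \ref{lem:fibers}b), and let $w_p\in\zz$ for $p\in\Sigma$. Then, for infinitely many squarefree $d>1$, there is $t\in\qq\setminus\{0,1\}$ such that:
\begin{itemize}
\item[i)] $v_p(t)=w_p$ for all $p\in\Sigma$;
\item[ii)] the part of $|\disc K_{f_i,t}|$ prime to $\Sigma$ equals $d^{\,e-1}$ for every $i$;
\item[iii)] the $K_{f_i,t}$ are pairwise non-isomorphic fields whose Galois groups contain $A_n$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $E_i/\overline{\qq}(T)$ be the Galois closure of $f_i$. Its group contains an element with two cycles, of coprime lengths $a<b$. A power of this element is a $b$-cycle. Since $b>n/2$, its support is a union of blocks in any non-trivial block system. The block size would then divide $\gcd(b,n)=1$. So the group is primitive. It contains an $e$-cycle, and hence contains $A_n$ by Jordan's theorem.

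If $e=3$ and $n$ is even, the inertia generators over $0$ and $1$ are even, so the group is $A_n$. If $e=2$ and $n$ is odd, both are odd, so each $E_i$ is an $A_n$-extension of $\overline{\qq}(T)(\sqrt{T(T-1)})$. The $E_i$ are distinct, since their ramification indices $a(n-a)$ over $0$ are distinct. As $A_n$ is non-abelian simple, the group of their compositum contains $A_n^k$ in both cases.

Let $N$ be a common multiple of all ramification indices, and put $t_0=\prod_{p\in\Sigma}p^{w_p}$. Substitute $T=t_0x^N$. Over $\overline{\qq}$ this base change is cyclic, and $A_n^k$ is perfect. So the Galois group of the union of the $k$ fibers over $\qq(x)$ still contains $A_n^k$. By Hilbert's irreducibility theorem, the same holds at $t=t_0x^N$ for all integers $x$ outside a set of density zero. This gives iii).

For $x$ prime to $\Sigma$, condition i) holds. By Lemma \ref{lem:fibers}b), so does ii), with $d$ the product of the primes $p\notin\Sigma$ for which $e\nmid v_p(t-1)$. Finally, $t_0x^N-1$ has a simple root modulo infinitely many primes $p$. For each such $p\notin\Sigma$, a congruence on $x$ modulo $p^2$ forces $v_p(t-1)=1$. So $d$ can be made divisible by arbitrarily large primes.
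\end{proof}

The degrees for Theorem \ref{thm:an} come from the following lemma.

\begin{lemma}\label{lem:squares}
For every $r\ge3$, infinitely many integers $n$ have representations $n=u_j^2+v_j^2$, $j=1,\dots,r$, in which the $2r$ numbers $u_j,v_j$ are odd, greater than $1$ and pairwise coprime.
\end{lemma}
\begin{proof}
In this proof $i=\sqrt{-1}$. Put $\pi_l=1+iT_l$ and $\bar\pi_l=1-iT_l$, and define $U_j,V_j\in\zz[T_1,\dots,T_r]$ by
\[
U_j+iV_j=(1+i)\,\bar\pi_j\prod_{l\ne j}\pi_l .
\]
Then $U_j^2+V_j^2=2\prod_l(1+T_l^2)$ for every $j$, and $U_j(0)=V_j(0)=1$. Let $\mathcal Z\subset\cc^r$ be the set where at least two of these $2r$ polynomials vanish. We claim that $\dim\mathcal Z\le r-2$.

Where $\prod_l(1+T_l^2)=0$, the vanishing of $U_j$ or $V_j$ forces that of both $U_j+iV_j$ and $U_j-iV_j$. These two polynomials have no common factor, so this happens in codimension $2$.

Elsewhere, $U_j$ and $V_j$ do not both vanish, and we can use $y_l=\pi_l/\bar\pi_l\in\cc^\times$ as coordinates. With $Y=\prod_ly_l$ we have $(U_j+iV_j)/(U_j-iV_j)=iYy_j^{-2}$. So $U_jV_j=0$ means $Y^2y_j^{-4}=-1$. Since $r\ge3$, the monomials $Y^2y_j^{-4}$ for two different $j$ are multiplicatively independent. This proves the claim.

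The origin is not in $\mathcal Z$, and the lines joining it to points of $\mathcal Z$ lie in a proper subvariety of $\cc^r$. Choose $\lambda\in(\zz\setminus\{0\})^r$ outside that subvariety. The polynomials $U_j(\lambda\tau),V_j(\lambda\tau)\in\zz[\tau]$ have degree $r$ and constant term $1$, and their pairwise resultants are non-zero. Let $\tau$ be any large even multiple of all these resultants. The $2r$ values are $\equiv1$ mod $\tau$, so they are odd and pairwise coprime. Their absolute values are the required numbers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:an}]
Apply Lemma \ref{lem:squares} with $r=2k$, and group the representations of the even number $n$ into $k$ pairs. For one pair $n=u^2+v^2=u'^2+v'^2$, put
\[
y=\frac{uv'+vu'}{n},\qquad g(X)=\frac{X^{u^2}(X-1)^{v^2}}{(X-y^2)^{u'^2}} .
\]
We have $1-y^2=(uu'-vv')^2/n^2\ne0$ by coprimality. So $g$ has degree $n$, with indices $u^2,v^2$ over $0$ and $u'^2,v'^2$ over $\infty$. The identity $ny^2+u^2-u'^2=2uv'y$ gives
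\[
\frac{g'}{g}=\frac{v'^2X^2-(ny^2+u^2-u'^2)X+u^2y^2}{X(X-1)(X-y^2)}=\frac{(v'X-uy)^2}{X(X-1)(X-y^2)} .
\]
As $g'/g$ has poles at $0$, $1$ and $y^2$, the point $\xi=uy/v'$ is different from these. Thus $g/g(\xi)$ has type $3$. The $k$ pairs give functions $f_1,\dots,f_k$ of type $3$ whose $4k$ ramification indices over $0$ and $\infty$ are pairwise coprime.

Let $\Sigma$ be the union of their exceptional sets, and let $p\in\Sigma$. Either $p$ divides none of the $2k$ indices over $0$, or it divides none of the $2k$ indices over $\infty$. In the first case, the Chinese remainder theorem gives arbitrarily large $w_p$ with $w_p\equiv v_p(\gamma_P)$ mod $e_P$ for all $2k$ points $P$ over $0$. In the second case, choose $-w_p$ in the same way using the points over $\infty$. By Lemma \ref{lem:fibers}a), $v_p(t)=w_p$ then makes $p$ unramified in every $K_{f_i,t}$.

Lemma \ref{lem:global} now yields, for infinitely many squarefree $d$, pairwise non-isomorphic fields $K_{f_i,t}$ of discriminant $\pm d^2$ whose Galois groups contain $A_n$. By the proof of Lemma \ref{lem:fibers}b), their non-trivial inertia groups at finite primes are generated by $3$-cycles. By Minkowski's theorem the Galois groups are therefore equal to $A_n$, and so the discriminants are $d^2$.
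\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
For $1\le a\le(n-1)/2$ put $\kappa_a=a^a(n-a)^{n-a}/n^n$. The function $f_a=X^a(1-X)^{n-a}/\kappa_a$ has type $2$. Let $\Sigma$ consist of $n$ and the exceptional primes of all the $f_a$.

For $p\in\Sigma\setminus\{n\}$, choose $w_p$ very negative with $w_p+v_p(\kappa_a)\not\equiv0$ mod $n$ for all $a$. This excludes at most $(n-1)/2$ residue classes. By Lemma \ref{lem:fibers}a), such a prime is totally and tamely ramified in every $K_{f_a,t}$, with discriminant exponent $n-1$.

For $p=n$, each point $P$ over $0$ has $e_P<n$, and $\gamma_P=\pm1/\kappa_a$ for the local parameters $X$ and $X-1$. So $v_n(\gamma_P)=n$. A large $w_n\equiv n$ mod $(n-1)!$ therefore makes $n$ unramified in every $K_{f_a,t}$.

Lemma \ref{lem:global} gives $(n-1)/2$ pairwise non-isomorphic fields whose discriminants have the same absolute value, and infinitely many values occur. Some prime divides this value exactly once, so the Galois groups are $S_n$. Finally, as in \eqref{eq:disc}, the monic polynomial defining $f_a^{-1}(t)$ has discriminant
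\[
(-1)^{(n-1)/2}\,n^n\kappa_a^{\,n-1}\,t^{n-2}(t-1).
\]
Its sign does not depend on $a$, so the field discriminants are equal.
\end{proof}

\end{document}
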